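\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\dm}{\deg_{\mu}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
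\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\title[$\U(p,q)$-Higgs bundles without wall-crossing]
{Surface group representations and $\U(p,q)$-Higgs bundles without
wall-crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bradlow, Garc\'ia-Prada and Gothen
on moduli spaces of $\U(p,q)$-Higgs bundles over a Riemann surface of genus
at least two. We obtain it in the stronger form due to these authors and
Heinloth: the moduli space is non-empty and connected whenever the
Milnor--Wood inequality holds, with no coprimality assumption. The earlier
proofs follow moduli spaces of holomorphic triples as a stability parameter
crosses walls. Here a single dimension count replaces that analysis, and
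the minima of the $L^2$ norm of the Higgs field are located without
computing its Hessian. We also show that the stable locus is dense whenever
it is non-empty. The number of components of the space of
$\PU(p,q)$-representations follows.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $X$ be a compact Riemann surface of genus $g\geq 2$, with canonical
bundle $K$. Non-abelian Hodge theory turns questions about representations
of $\pi_1X$ into questions about holomorphic bundles on $X$. For the groups
$\U(p,q)$ and $\PU(p,q)$ the holomorphic objects are the
\emph{$\U(p,q)$-Higgs bundles}
\[
 E=V\oplus W,\qquad
 \Phi=\begin{pmatrix}0&\beta\\ \gamma&0\end{pmatrix},\qquad
 \beta\colon W\to V\otimes K,\quad \gamma\colon V\to W\otimes K,
\]
with $\rk V=p$ and $\rk W=q$. Write $\M(a,b)$, or $\M(p,q,a,b)$, for the
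moduli space of polystable objects with $\deg V=a$ and $\deg W=b$. Write
$\M^s(a,b)$ for the open subset on which $(E,\Phi)$ is a stable Higgs
bundle. Put $n=p+q$. The Toledo invariant and its extreme value are
\[
 \tau=2\,\frac{qa-pb}{n},\qquad \tau_M=\min\{p,q\}(2g-2).
\]
We call the type $(p,q,a,b)$ \emph{rigid} if $p\neq q$ and $|\tau|=\tau_M$.

Hitchin \cite{Hi87,Hi92} showed how to count the components of such moduli
spaces by finding the minima of the proper function $f=\|\Phi\|^2_{L^2}$.
After work on special cases by Gothen \cite{Go}, Xia \cite{Xia} and
Markman--Xia \cite{MX}, general $(p,q)$ was treated by Bradlow,
Garc\'ia-Prada and Gothen \cite{BGG}. They identified the minima with
holomorphic triples. Their companion paper \cite{BGGtriples} establishes
existence and irreducibility for stable triples by describing the moduli
space for a large stability parameter and then crossing walls. This gives
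connectedness of the closure of $\M^s(a,b)$ and, in a list of cases, of
$\M(a,b)$. The remaining cases were settled by the same authors with
Heinloth \cite{BGGH}, by a further wall-crossing argument which again uses
the description of the minima in \cite{BGG}.

Our aim is a direct proof of the following statements.

\begin{theoremA}
Let $p,q$ be positive integers and $(a,b)\in\Z\oplus\Z$.
\begin{enumerate}
\item $\M(a,b)$ is non-empty if and only if $|\tau|\leq\tau_M$.
\item If $\M(a,b)$ is non-empty, it is connected.
\item Suppose $|\tau|\leq\tau_M$. If the type is rigid, $\M^s(a,b)$ is
empty. Otherwise $\M^s(a,b)$ is a complex manifold of dimension
$1+n^2(g-1)$ and is dense in $\M(a,b)$. In particular it is non-empty and
its closure is connected.
\end{enumerate}
\end{theoremA}

\begin{theoremB}
Suppose $p<q$ and $\tau=p(2g-2)$. Then direct sum defines an isomorphism
\[
 \M\bigl(p,p,a,a-p(2g-2)\bigr)\times M\bigl(q-p,\,b-a+p(2g-2)\bigr)
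 \ \cong\ \M(p,q,a,b),
\]
where $M(r,d)$ is the moduli space of polystable bundles of rank $r$ and
degree $d$. This space has dimension $2+(q^2+5p^2-2pq)(g-1)$, which is less
than $1+n^2(g-1)$. The other rigid types reduce to this one by dualizing
and by exchanging $V$ and $W$.
\end{theoremB}

\begin{theoremC}
The moduli space of semisimple representations of $\pi_1X$ in $\PU(p,q)$
has exactly $2(p+q)\min\{p,q\}(g-1)+\gcd(p,q)$ connected components.
\end{theoremC}

Theorem A contains every assertion of \cite[Theorem A]{BGG} but one,
namely that $\M^s(a,b)$ is empty when $\tau=0$. That assertion is a
misstatement, as Fr\"uh and Pe\'on-Nieto have pointed out
\cite[Remark 2.11]{FP}. For a counterexample, take $V=W=\mathcal O$ and
one-forms $\beta,\gamma$ whose product has a simple zero. The
characteristic polynomial of $\Phi$ is then irreducible, so the Higgs bundle
is stable.

We now describe the proof and its sources. We keep the plan of \cite{BGG},
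which is to minimize $f$ and then study the minima. Sections
\ref{sec:reps} and \ref{sec:higgs} list the general theory that we assume.
No result of \cite{BGG}, \cite{BGGtriples} or \cite{BGGH} is used. In
particular we repeat the short arguments of \cite{BGG} for the bound on
$\tau$, which is due to Domic and Toledo \cite{DT}, and for Theorem B, which
extends results of Toledo \cite{To} and Hern\'andez \cite{He}.

Section \ref{sec:morse} shows that $\beta$ or $\gamma$ vanishes at a local
minimum. We leave $\Phi$ unchanged and deform the holomorphic structure of
$E$ in a direction that commutes with $\Phi$. Such deformations are familiar
from the Hitchin fibration (see \cite{Ngo}), and they are never obstructed.
We compare values of $f$ by letting $t\to\infty$ in $(E,t\Phi)$, following
Simpson's approach to connectedness for $\GL(n,\C)$ \cite[\S11]{Si94}. For a
reducible Higgs bundle our deformation is the one in \cite{BGG}.

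Section \ref{sec:triples} contains the main simplification. Semistability
forces every stratum of triples on which $\gamma$ fails to have maximal rank
to be smaller than any irreducible component can be. The one remaining
stratum is irreducible, and nothing more is needed. Counting parameters by
kernel, image and cokernel is an old device. It is used for maps between
general bundles in \cite{RT} and \cite[Appendix A]{Ho}, and for the
nilpotent cone in \cite{Bo}, where the results on semistability are deduced
from \cite{BGGH}. What we add is the observation that semistability alone
gives the codimension the required sign.

Section \ref{sec:main} proves existence and density, and assembles the
theorems. The examples giving existence are instances of known spectral
data, due to Schaposnik \cite{Scha} for $p=q$ and to Fr\"uh and
Pe\'on-Nieto \cite{FP} for $p\neq q$; the latter also use such data to prove
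existence. Density is obtained by merging two summands at a time. It is
related to the flexibility theorem which Kim and Pansu \cite{KP} prove for
large genus.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Representations and their invariants}\label{sec:reps}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\R(\PU(p,q))$ be the space of conjugacy classes of semisimple
representations $\pi_1X\to\PU(p,q)$. A flat $\PU(p,q)$-bundle lifts to a
$\U(p,q)$-bundle with a connection of constant central curvature. Reducing
its structure group to $\U(p)\times\U(q)$ produces two vector bundles, of
degrees $a$ and $b$ say. A different lift changes $(a,b)$ by a multiple of
$(p,q)$. The class $[a,b]\in\Z^2/(p,q)\Z$ is the locally constant
obstruction class of \cite{Gol}, so it divides $\R(\PU(p,q))$ into open and
closed subsets $\R[a,b]$.

The semisimple lifts with degrees $(a,b)$ form a moduli space
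$\R_\Gamma(a,b)$ of representations of the universal central extension
$\Gamma$ of $\pi_1X$. It maps continuously onto $\R[a,b]$. The non-abelian
Hodge correspondence \cite{Hi87,Do,Co,Si92,Si94,AG} is a homeomorphism
\begin{equation}\label{eq:nah}
 \M(a,b)\cong\R_\Gamma(a,b),
\end{equation}
under which $\M^s(a,b)$ corresponds to the representations that are
irreducible on $\C^n$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higgs bundles}\label{sec:higgs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We often write $E$ for $(E,\Phi)$, and $FK^j$ for $F\otimes K^j$. When a
Higgs bundle $E$ of slope $\mu$ is under discussion, we put
$\dm F=\deg F-\mu\rk F$ for any coherent sheaf $F$. Thus $E$ is
\emph{semistable} if $\dm F\leq0$ for all $\Phi$-invariant subsheaves $F$. It
is \emph{stable} if the inequality is strict for $0\neq F\neq E$, and
\emph{polystable} if it is a direct sum of stable Higgs bundles of slope
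$\mu$.

\subsection{$\GL(n,\C)$-Higgs bundles}
We assume the following standard facts \cite{Hi87,Ni,Si92,Si94}.
\begin{itemize}
\item[(H1)] Semistable Higgs bundles of a given slope form an abelian
category whose simple objects are the stable ones. Stability and
semistability are open conditions. For each rank and degree there is a
quasi-projective moduli space of polystable Higgs bundles, and its stable
locus is smooth.
\item[(H2)] A polystable $E$ has a metric solving Hitchin's equations,
which defines $f(E)=\|\Phi\|_{L^2}^2$. The function $f$ is additive in
direct sums and is unchanged by tensoring with a line bundle of degree zero.
The induced metric shows that $(\End E,\ad\Phi)$ is polystable of degree
zero.
\item[(H3)] On the stable locus, $f$ is a multiple of the moment map for the
circle action on $\Phi$, and its gradient flow rescales $\Phi$ by positive
reals. So for stable $E$ the function $t\mapsto f(E,t\Phi)$ is strictly
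increasing on $(0,\infty)$, unless $E$ is \emph{fixed}, meaning that
$(E,t\Phi)\cong(E,\Phi)$ for all $t\in\C^*$.
\item[(H4)] A fixed Higgs bundle has a decomposition $E=\bigoplus G_i$ with
$\Phi(G_i)\subset G_{i+1}K$ \cite[Lemma~4.1]{Si92}.
\end{itemize}

\subsection{$\U(p,q)$-Higgs bundles}
We call a $\U(p,q)$-Higgs bundle stable, semistable or polystable if the
underlying Higgs bundle is so. For summands we allow $p=0$ or $q=0$. The
involution $\iota=1_V\oplus(-1_W)$ anticommutes with $\Phi$. A subsheaf is
\emph{graded} if $\iota$ preserves it. A homomorphism is \emph{even} if it
commutes with $\iota$, and \emph{odd} if it anticommutes with $\iota$. The
maximal destabilizing subbundle is unique, hence graded. Semistability may
therefore be tested on graded subbundles.

Let $(Y,\phi)$ be a stable Higgs bundle which is not isomorphic to
$(Y,-\phi)$. Its \emph{double} is given by $V=W=Y$ and $\beta=\gamma=\phi$.
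The diagonal and the antidiagonal split the underlying Higgs bundle as
$(Y,\phi)\oplus(Y,-\phi)$.

\begin{lemma}\label{lem:decomp}
Let $E$ be a polystable $\U(p,q)$-Higgs bundle of slope $\mu$. Every graded
invariant subbundle of slope $\mu$ has a graded invariant complement.
Moreover $E$ is a graded direct sum of stable objects and doubles.
\end{lemma}

\begin{proof}
If $\pi$ is a projection onto the subbundle which commutes with $\Phi$, then
$\frac12(\pi+\iota\pi\iota)$ is an even such projection. This proves the
first claim.

Now let $(Y,\phi)\subset E$ be stable of slope $\mu$. If $\iota Y=Y$, split
off $Y$. If not, split off $Y\oplus\iota Y$. The maps
$y\mapsto y\pm\iota y$ identify this summand with $V=W=Y$,
$\beta=\gamma=\phi$. It is a double unless some automorphism $j$ of $Y$
anticommutes with $\phi$. In that case $j^2$ is a scalar, which we may take
to be $1$. If $Y_\pm$ are the eigenbundles of $j$, the summand is the sum of
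the two stable objects with $(V,W)=(Y_+,Y_-)$ and $(V,W)=(Y_-,Y_+)$. Induction
on the rank finishes the proof.
\end{proof}

\begin{remark}
In \cite{BGG} stability is tested on graded subbundles only. An object
passing that test is polystable, because the sum of its stable subobjects
of slope $\mu$ is graded. By Lemma~\ref{lem:decomp} it is stable or a double.
Doubles do pass the test, and they have $\tau=0$. So the two conventions give
the same space $\M(a,b)$, and the same $\M^s(a,b)$ when $\tau\neq0$. Compare
\cite[Remark 3.36]{FP}.
\end{remark}

We need two more standard facts.
\begin{itemize}
\item[(H5)] $\M(a,b)$ is a quasi-projective coarse moduli space \cite{Schm}.
A family of semistable objects defines a morphism to it, which sends each
member to the associated polystable object. In particular direct sum of
objects of equal slope is a morphism.
\item[(H6)] The function $f$ is continuous and proper on $\M(a,b)$. This is
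Hitchin's application of Uhlenbeck compactness \cite[\S7]{Hi87},
\cite{Hi92}.
\end{itemize}

\subsection{Deformations}
For Higgs bundles $E_1,E_2$ consider the complex
\[
 C(E_1,E_2)\colon\ \Hom(E_1,E_2)\longrightarrow\Hom(E_1,E_2)K,
 \qquad u\longmapsto\Phi_2u-u\Phi_1 ,
\]
and let $Z(E_1,E_2)$ be its kernel sheaf. The two spectral sequences of
hypercohomology show that
\begin{equation}\label{eq:inject}
 H^1(Z(E_1,E_2))\quad\text{and}\quad
 \coker\bigl(H^0(\Hom(E_1,E_2))\to H^0(\Hom(E_1,E_2)K)\bigr)
\end{equation}
both inject into $\HH^1(C(E_1,E_2))$. If $E_1$ and $E_2$ are graded, the
complex has a direct summand $C^+(E_1,E_2)$, which goes from even
homomorphisms to odd ones.

By \cite{BR}, first order deformations of a Higgs bundle $E$ are classified
by $\HH^1(C(E,E))$. Those of a $\U(p,q)$-Higgs bundle are classified by
$\HH^1(C^+(E,E))$, and are unobstructed if $\HH^2(C^+(E,E))=0$. At stable
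points these groups $\HH^1$ are the tangent spaces of the moduli spaces. By
Serre duality, $\HH^2(C^+(E,E))$ is dual to the space of odd endomorphisms
commuting with $\Phi$.

Suppose $E_1,E_2$ have the same slope $\mu$, and denote their invariants by
$p_i,q_i,n_i,\tau_i$. Then $\tau_i=\dm V_i-\dm W_i$, and Riemann--Roch gives
\begin{equation}\label{eq:chi}
 -\chi(C^+(E_1,E_2))=(g-1)n_1n_2-(p_1-q_1)\tau_2+(p_2-q_2)\tau_1 .
\end{equation}
A stable $E$ has only scalar endomorphisms, and these are even. Hence
$\M^s(a,b)$ is smooth of dimension $1-\chi(C^+(E,E))=1+n^2(g-1)$.

The following lemma will be our only means of making a reducible object
stable.

\begin{lemma}\label{lem:merge}
Let $E_1,E_2$ be non-isomorphic stable Higgs bundles of slope $\mu$. Let
$E(s)$ be a family of Higgs bundles over a disc, with $E(0)=E_1\oplus E_2$.
Suppose its deformation class at $0$ has non-zero components in both
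$\HH^1(C(E_1,E_2))$ and $\HH^1(C(E_2,E_1))$. Then $E(s)$ is stable for small
$s\neq0$.
\end{lemma}

\begin{proof}
We may assume that all $E(s)$ are semistable. Their non-zero proper
invariant subsheaves of slope $\mu$ form a closed subspace $P$ of a relative
Quot space, so $P$ is proper over the disc. Its fibre over $0$ has two
points, $E_1$ and $E_2$.

The tangent space to this fibre at $E_1$ is $\HH^0(C(E_1,E_2))=0$. A tangent
vector to $P$ at $E_1$ with non-zero projection to the disc would extend
$E_1$ to an invariant subbundle to first order in $s$. The obstruction to
this is the given component in $\HH^1(C(E_1,E_2))$, which is non-zero. So $P$
has zero tangent space at $E_1$, and likewise at $E_2$. Both points are
therefore isolated in $P$. The rest of $P$ has closed image in the disc, and
this image misses $0$.
\end{proof}

If $E_1$ and $E_2$ happen to be isomorphic, this can be remedied by tensoring
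$E_1$ with a line bundle of degree zero arbitrarily close to $\mathcal O$, as
one sees from the determinants.

\subsection{The bound on the Toledo invariant, and rigidity}
Let $E$ be a semistable $\U(p,q)$-Higgs bundle and put
\[
 N=\ker\gamma,\qquad I=\im\gamma,\qquad Q=\coker\gamma .
\]
The subsheaves $N$ and $V\oplus IK^{-1}$ of $E$ are invariant, and the
quotient by the second is $QK^{-1}$. Hence
\begin{equation}\label{eq:NQ}
 \dm N\leq0\leq\dm(QK^{-1}).
\end{equation}

\begin{lemma}\label{lem:MW}
We have $|\tau|\leq\tau_M$. If $\tau=p(2g-2)$, then $\gamma$ embeds $VK^{-1}$
as a subbundle of $W$, and $V\oplus IK^{-1}$ has slope $\mu$.
\end{lemma}

\begin{proof}
Additivity of degrees gives
\[
 \tau=\dm V-\dm W=(2g-2)\rk I+\dm N-\dm(QK^{-1}).
\]
So $\tau\leq(2g-2)\rk I\leq\tau_M$, and $-\tau\leq\tau_M$ by symmetry. If
$\tau=p(2g-2)$, then $N=0$ and $\dm(QK^{-1})=0$. The subsheaf
$V\oplus IK^{-1}$ then has slope $\mu$, so it is saturated.
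\end{proof}

\begin{proposition}\label{prop:rigid}
If $p<q$ and $\tau=p(2g-2)$, then $\M^s(a,b)$ is empty and the direct sum map
of Theorem B is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:MW}, every semistable $E$ contains the $\U(p,p)$-Higgs
bundle $V\oplus IK^{-1}$, of slope $\mu$ and degrees $(a,a-p(2g-2))$. The
quotient $QK^{-1}$ is a semistable bundle of rank $q-p$ with zero Higgs
field. Since $\gamma$ has constant rank, this construction works in families
and defines a morphism from $\M(a,b)$ to the product. It is inverse to direct
sum, because by Lemma~\ref{lem:decomp} the extension splits when $E$ is
polystable.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minima of the Morse function}\label{sec:morse}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}\label{thm:minima}
At every local minimum of $f$ on $\M(a,b)$, either $\beta=0$ or $\gamma=0$.
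\end{theorem}

\subsection{Lowering $f$}
Let $E$ be a polystable $\U(p,q)$-Higgs bundle, decomposed into graded
subbundles $G_i$ with $\Phi(G_i)\subset G_{i+1}K$. The sheaf $Z(E,E)$ is the
direct sum of the bundles
\[
 Z_k=Z(E,E)\cap\bigoplus_i\Hom(G_i,G_{i+k}).
\]
Let $\eta$ be a $(0,1)$-form with values in the even part of $Z_k$. As $\eta$
commutes with $\Phi$, the formula
\[
 E(s)=(\dbar_E+s\eta,\ \Phi),\qquad s\in\C,
\]
defines a family of $\U(p,q)$-Higgs bundles. Its deformation class at $0$ is
the image of $[\eta]\in H^1(Z_k)$ under the injection \eqref{eq:inject}.

\begin{lemma}\label{lem:lower}
Suppose that $k>0$ and that, for small $s\neq0$, the Higgs bundle underlying
$E(s)$ is stable and not isomorphic to that underlying $E$. Then $E$ is not a
local minimum of $f$.
\end{lemma}

\begin{proof}
Conjugation by the automorphism equal to $t^i$ on $G_i$ gives
\[
 (\dbar_E+t^{-k}s\eta,\ \Phi)\cong(\dbar_E+s\eta,\ t\Phi).
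\]
So the $\C^*$-orbit of $E(s)$ tends to $E$ as $t\to\infty$. In particular
$E(s)$ is not fixed, and (H3) gives $f(E(s))<f(E)$ for small $s\neq0$.
\end{proof}

\subsection{The stable case}

\begin{proposition}\label{prop:stablemin}
A stable local minimum $E$ of $f$ has $\beta=0$ or $\gamma=0$.
\end{proposition}

\begin{proof}
By (H3) and (H4) we have $E=G_0\oplus\dots\oplus G_m$. All the maps
$G_i\to G_{i+1}K$ with $0\leq i<m$ are non-zero, since $E$ is indecomposable.
Both $\iota$ and the involution equal to $(-1)^i$ on $G_i$ anticommute with
$\Phi$, so their product is a scalar. Thus the $G_i$ lie alternately in $V$
and $W$. It suffices to show that $m\leq1$.

Suppose $m\geq2$. The bundle $Z_2$ is even, and we claim that it is non-zero.
If $\Phi^2\neq0$, it contains the image of $\Phi^2\colon K^{-2}\to\End E$. If
$\Phi^2=0$, it contains $\Hom(G_0,\Phi(G_1)K^{-1})$.

Being killed by $\ad\Phi$, the bundle $Z_2$ has degree at most zero by (H2).
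Hence
\[
 h^1(Z_2)\geq(g-1)\rk Z_2>0 .
\]
Choose $\eta$ with non-zero class in $H^1(Z_2)$. Then $s\mapsto E(s)$ is an
immersion at $0$ into the moduli space of stable Higgs bundles.
Lemma~\ref{lem:lower} gives a contradiction.
\end{proof}

\subsection{The reducible case}

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
Decompose a local minimum $E$ as in Lemma~\ref{lem:decomp}. Since $f$ is
additive, any sum of some of the summands is a local minimum in its own
moduli space. No summand is a double, for $(Y,\phi)$ would not be fixed and
shrinking $\phi$ would lower $f$. So each summand is stable, and has
$\beta=0$ or $\gamma=0$ by Proposition~\ref{prop:stablemin}.

If the theorem fails, we may therefore assume that $E=E_1\oplus E_2$, with
$E_1,E_2$ stable and
\[
 \beta_1=0\neq\gamma_1,\qquad \gamma_2=0\neq\beta_2 .
\]
Tensoring $E_1$ with a degree zero line bundle near $\mathcal O$ moves $E$ to
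a nearby point with the same value of $f$, which is again a local minimum. So
we may also assume that $E_1$ and $E_2$ are not isomorphic as Higgs bundles.

Put $G_0=V_1\oplus W_2$ and $G_1=W_1\oplus V_2$. Then $Z_1=\Hom(G_0,G_1)$, and
its even part is
\[
 \Hom(V_1,V_2)\oplus\Hom(W_2,W_1).
\]
By stability, $W_1$ and $V_2$ have slope less than $\mu$, while $V_1$ and
$W_2$ have slope greater than $\mu$. Both displayed summands thus have
negative degree, and so non-zero $H^1$. Choose $\eta$ with a non-zero class in
each. They are direct summands of $Z(E_1,E_2)$ and $Z(E_2,E_1)$ respectively,
so by \eqref{eq:inject} Lemma~\ref{lem:merge} applies. Hence $E(s)$ is stable
for small $s\neq0$. As $E$ is not stable, Lemma~\ref{lem:lower} gives a
contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Holomorphic triples}\label{sec:triples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

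Let $\N(a,b)\subset\M(a,b)$ be the locus $\beta=0$. It is the image of the
semistable part $\T^{ss}$ of the stack $\T$ of triples $(V,W,\gamma)$ of type
$(p,q,a,b)$. Here semistability is that of the Higgs bundle with $\beta=0$.
For coherent sheaves on $X$ we write
\[
 \chi(A,B)=\dim\Hom(A,B)-\dim\Ext^1(A,B)
 =\rk A\deg B-\rk B\deg A-(g-1)\rk A\rk B .
\]
We use two basic facts about sheaves on a curve \cite[Appendix A]{Ho}. The
stack of coherent sheaves $A$ of given rank and degree is smooth and
irreducible of dimension $-\chi(A,A)$. The stack of extensions
$0\to A\to F\to B\to0$ is smooth over the stack of pairs $(A,B)$, with
connected fibres of dimension $-\chi(B,A)$.

\begin{theorem}\label{thm:triples}
Suppose $p\leq q$. If $\T^{ss}$ is non-empty, it is irreducible.
Consequently $\N(a,b)$ is empty or connected.
\end{theorem}

\begin{proof}
Locally on the smooth stack of pairs $(V,W)$, the cohomology of $\Hom(V,WK)$
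is computed by a map of vector bundles $\mathcal A\to\mathcal B$. The stack
$\T$ is cut out of the total space of $\mathcal A$ by $\rk\mathcal B$
equations. So every irreducible component of $\T$, and of its open substack
$\T^{ss}$, has dimension at least
\[
 e=-\chi(V,V)-\chi(WK,WK)+\chi(V,WK).
\]

To give a triple is to give a pair of extensions
\[
 0\to N\to V\to I\to0,\qquad 0\to I\to WK\to Q\to0
\]
with locally free middle terms. Fixing the rank and degree of $N$ fixes those
of $I$ and $Q$, and divides $\T$ into countably many strata. By the two facts
above, each non-empty stratum is irreducible, of dimension
\[
 -\chi(N,N)-\chi(I,I)-\chi(Q,Q)-\chi(I,N)-\chi(Q,I)\ =\ e-\chi(N,Q).
\]
The equality is obtained by substituting $[V]=[N]+[I]$ and $[WK]=[I]+[Q]$ in
$e$.

Suppose that a stratum with $N\neq0$ meets $\T^{ss}$. Then
$\rk Q\geq\rk N>0$, because $p\leq q$. By \eqref{eq:NQ}, $N$ has slope at most
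$\mu$ and $Q$ has slope at least $\mu+2g-2$. Therefore
\[
 \chi(N,Q)\geq(g-1)\rk N\rk Q>0,
\]
and the stratum has dimension less than $e$. It follows that the generic
point of every component of $\T^{ss}$ lies in the single stratum $N=0$. That
stratum is irreducible, so $\T^{ss}$ is irreducible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Exchanging $V$ and $W$ replaces $(p,q,a,b)$ by $(q,p,b,a)$, and dualizing
replaces it by $(p,q,-a,-b)$. Both operations give isomorphisms of moduli
spaces which preserve stability. We may therefore assume that the type of
$\M(a,b)$ satisfies $p\leq q$ and $\tau\geq0$. In particular
$\tau_M=p(2g-2)$.

\subsection{Existence}

\begin{proposition}\label{prop:exist}
If $|\tau|\leq\tau_M$, then $\M(a,b)$ is non-empty.
\end{proposition}

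\begin{proof}
Choose $\sigma\in H^0(K^{2p})$ with reduced divisor $D$; its degree is
$2\tau_M$. The curve $\lambda^p=\sigma$ in the total space of $K^2$ is smooth
and connected. Let $V$ be the direct image of a line bundle on this curve,
chosen so that $\deg V=a$. Multiplication by $\lambda$ gives a map
$\theta\colon VK^{-1}\to VK$ with irreducible characteristic polynomial
$\lambda^p-\sigma$. So $V$ has no $\theta$-invariant subbundles other than $0$
and $V$. Since $\det\theta=\pm\sigma$, the sheaf $T=\coker\theta$ is
isomorphic to $\mathcal O_D$.

Next we choose a sheaf $F$ of rank $q-p$ and degree $b-a+\tau_M$, with a map
$u\colon F\to T$. If $p=q$, this degree is $\tau_M-\tau\in[0,2\tau_M]$, and we
take $F$ to be a subsheaf of $T$. If $p<q$, we take $u$ surjective, with $F$
and $\ker u$ both semistable bundles. To see that this is possible, consider
the stack of pairs of bundles $F'\subset F$ with $F/F'\cong\mathcal O_D$. It is
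a bundle of products of projective spaces over the irreducible stack of all
$F$, and also over that of all $F'$. Semistability of $F$ and semistability
of $F'$ are thus non-empty open conditions on an irreducible stack, and they
can be satisfied together.

Let $W=VK\times_TF$, which is locally free. Let $\beta\colon W\to VK$ be the
projection, and let $\gamma=(\theta,0)\colon VK^{-1}\to W$. Then
\[
 \beta\gamma=\theta,\qquad \ker\beta=\ker u,\qquad W/\gamma(VK^{-1})=F .
\]
In particular $W$ has rank $q$ and degree $b$.

Let $E'=V'\oplus W'$ be a graded invariant subbundle of $E=V\oplus W$. As
$\theta$ preserves $V'$, there are two cases. Either $V'=0$, and then
$E'\subset\ker u$; or $V'=V$, and then $E/E'$ is a quotient of $F$. For $p=q$
this forces $E'=0$ or $E'=E$. For $p<q$ the bundles $\ker u$ and $F$ are
semistable, with
\[
 \dm\ker u=-\tau_M-\tau\leq0,\qquad \dm F=\tau_M-\tau\geq0 ,
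\]
so $\dm E'\leq0$ in both cases. Hence $E$ is semistable.
\end{proof}

\subsection{Density of the stable locus}

\begin{proposition}\label{prop:dense}
If the type is not rigid, then $\M^s(a,b)$ is dense in $\M(a,b)$.
\end{proposition}

\begin{proof}
For $E\in\M(a,b)$, let $\ell(E)$ be the number of stable summands of the
underlying Higgs bundle. By induction it is enough to show that a point with
$\ell\geq2$ is a limit of points with smaller $\ell$. Decompose $E$ as in
Lemma~\ref{lem:decomp}. We shall deform a double, or a sum of two stable
summands, to a stable object, and leave the other summands unchanged.

Suppose first that the double of $(Y,\phi)$ occurs. By Serre duality and
Riemann--Roch, $h^0((\End Y)K)>h^0(\End Y)$. So some
$\psi\in H^0((\End Y)K)$ is not of the form $\phi u+u\phi$ with
$u\in H^0(\End Y)$. Consider the family $\beta=\phi-s\psi$,
$\gamma=\phi+s\psi$. With respect to the diagonal and the antidiagonal, its
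Higgs field is
\[
 \begin{pmatrix}\phi&s\psi\\-s\psi&-\phi\end{pmatrix}.
\]
By \eqref{eq:inject} and Lemma~\ref{lem:merge}, it is stable for small
$s\neq0$.

Suppose now that all the summands are stable. For two of them, $E_1$ and
$E_2$, put $m_i=\min\{p_i,q_i\}$ and $\delta_i=|p_i-q_i|$, so that
$n_i=2m_i+\delta_i$. By \eqref{eq:chi}, both $\HH^1(C^+(E_1,E_2))$ and
$\HH^1(C^+(E_2,E_1))$ have dimension at least
\[
 (g-1)(4m_1m_2+\delta_1\delta_2)
 +\delta_1\bigl((2g-2)m_2-|\tau_2|\bigr)
 +\delta_2\bigl((2g-2)m_1-|\tau_1|\bigr).
\]
Each term is non-negative, by Lemma~\ref{lem:MW}. If the sum is zero then,
after renumbering,
\begin{equation}\label{eq:exceptional}
 m_2=0,\qquad \delta_2>0,\qquad \delta_1=0,\qquad |\tau_1|=(2g-2)m_1 .
\end{equation}
Some pair of summands avoids \eqref{eq:exceptional}. Indeed, among three
summands there are two for which the $\delta_i$ are both zero or both
positive. If there are only two summands, then \eqref{eq:exceptional} gives
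$\tau_2=0$ and makes the type of $E$ rigid.

Take such a pair. After a small twist of $E_1$ by a line bundle, $E_1$ and
$E_2$ are not isomorphic as Higgs bundles. Every endomorphism of
$E_1\oplus E_2$ is then even, so its deformations are unobstructed. We can
therefore find a family whose deformation class has non-zero components in
$\HH^1(C^+(E_1,E_2))$ and in $\HH^1(C^+(E_2,E_1))$. Lemma~\ref{lem:merge}
completes the proof.
\end{proof}

\subsection{The moduli spaces of Higgs bundles}

\begin{proof}[Proof of Theorem A]
Part (1) is Lemma~\ref{lem:MW} together with Proposition~\ref{prop:exist}.

For (2), each connected component of $\M(a,b)$ contains a local minimum $E$
of $f$, by (H6). By Theorem~\ref{thm:minima}, $\beta=0$ or $\gamma=0$. If
$\gamma=0$, then $V$ is invariant and $0\leq\tau=2\dm V\leq0$. By
Lemma~\ref{lem:decomp}, $V$ then has a graded invariant complement. This can
only be $W$, so $\beta=0$ in this case too. Thus every component meets
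$\N(a,b)$, which is connected by Theorem~\ref{thm:triples}.

Part (3) follows from Propositions~\ref{prop:rigid} and \ref{prop:dense} and
the dimension formula after \eqref{eq:chi}.
\end{proof}

If $\gcd(p+q,a+b)=1$, every semistable object is stable. In that case
$\M(a,b)$, when non-empty, is itself a connected manifold of dimension
$1+n^2(g-1)$.

\begin{proof}[Proof of Theorem B]
The isomorphism is Proposition~\ref{prop:rigid}. The first factor has
dimension $1+4p^2(g-1)$ by Theorem A, and the second has dimension
$1+(q-p)^2(g-1)$. Their sum is $2+(q^2+5p^2-2pq)(g-1)$. It falls short of
$1+n^2(g-1)$ by $4p(q-p)(g-1)-1>0$.
\end{proof}

\subsection{The moduli spaces of representations}
Through \eqref{eq:nah}, Theorems A and B hold for $\R_\Gamma(a,b)$, with
irreducible representations in place of stable Higgs bundles. Passing to the
image, $\R[a,b]$ is non-empty exactly when $|\tau|\leq\tau_M$, and is then
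connected. Its irreducible representations are dense if the type is not
rigid, and there are none if it is.

\begin{proof}[Proof of Theorem C]
We have to count the classes $[a,b]$ with $|qa-pb|\leq n\min\{p,q\}(g-1)$.
Let $k=\gcd(p,q)$. The homomorphism $[a,b]\mapsto qa-pb$ has image $k\Z$. Its
kernel is generated by $[p/k,q/k]$ and has order $k$. Since $k$ divides $n$,
the number of classes is
\[
 k\Bigl(\frac{2n\min\{p,q\}(g-1)}{k}+1\Bigr)=2n\min\{p,q\}(g-1)+k .
 \qedhere
\]
\end{proof}

\end{document}
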